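# Rationality and rigidity of isometric balls below the maximal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be an irreducible bounded symmetric domain of rank at least 2 with characteristic multiplicity $a$. We prove that every holomorphic isometry $\mathbb B^n\to\Omega$ is rational when $n\ge a+2$, and that this bound is sharp for every $\Omega$. We then prove that the uniqueness of Mok's embedding, known in the maximal dimension, persists in lower dimensions. For all domains of types I and III we find the exact dimension at which it fails.

## 1. Introduction

Realize $\Omega$ as the spectral unit ball of a Hermitian Jordan triple $Z$, with generic norm $h$. Give $\Omega$ the Kähler form $-i\partial\bar\partial\log h(x,x)$, and give $\mathbb B^n$ the form $-i\partial\bar\partial\log(1-|z|^2)$. An *isometry* is a holomorphic map $F:\mathbb B^n\to\Omega$ preserving these forms.

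Mok [M2] proved that $n\le d$, where $d+1$ is the genus of $\Omega$, and constructed an isometry with $n=d$. In that dimension our isometries are exactly the Bergman isometries. Upmeier, Wang and Zhang [UWZ] wrote Mok's map as
$$M_c(uc+v)=uc+v+\frac{Q_vc}{1+u},\qquad uc+v\in\mathbb B^d\subset\mathbb Cc\oplus Z_1(c),$$
where $c$ is a minimal tripotent. We call $F$ a *Mok slice* if $F=\Phi\circ M_c\circ J$, with $\Phi\in\operatorname{Aut}\Omega$ and $J:\mathbb B^n\to\mathbb B^d$ a totally geodesic holomorphic embedding.

### Known results

* The main theorem of [UWZ] says that an isometry with $n=d$ is Mok's if its second fundamental form has a null direction.
* This hypothesis has since been removed whenever $\Omega$ is not a Lie ball. Yang [Y] treated $\mathrm I_{2,q}$, $\mathrm I_{3,q}$ and the exceptional domains (see the account in [DY]). Ding and Yuan [DY] treated all classical domains in October 2026. These results require $n=d$.
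* Isometries into Lie balls are classified in [CM, UWZ, XY].
* For $n<d$, Chan and Mok [CM] showed that the image is a component of a linear section. Chan [C] described low-dimensional isometries into certain rank-two domains. He also recorded the open question of whether isometries with $n<d$ arise by slicing those with $n=d$.

### New results

**Theorem A.** *If $n\ge a+2$, every isometry $\mathbb B^n\to\Omega$ is rational. For every $n\le a+1$ there is an irrational one.*

**Theorem B.** *The following table holds.*

| $\Omega$ | $a$ | $d$ | every isometry is a Mok slice if | other isometries exist if |
|---|---|---|---|---|
| $\mathrm I_{2,q}$, $q\ge3$ | 2 | $q+1$ | $n\ge4$ | $n\le3$ |
| $\mathrm I_{p,q}$, $3\le p\le q$ | 2 | $p+q-1$ | $n\ge q+1$ | $n\le q$ |
| $\mathrm{III}_m$, $m\ge3$ | 1 | $m$ | $n\ge3$ | $n\le2$ |
| $\mathrm{II}_m$, $m\ge5$ | 4 | $2m-3$ | $n\ge m+2$ | $n\le\max(5,m-3)$ |
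| V (dimension 16) | 6 | 11 | $n\ge10$ | $n\le7$ |
| VI (dimension 27) | 8 | 17 | $n\ge14$ | $n\le9$ |

Here types I, II and III consist of rectangular, skew-symmetric and symmetric matrices.

The case $n=d$ recovers the theorems of Yang and Ding–Yuan, which we do not use. What is new is the rationality statement in Theorem A and the rigidity in Theorem B for $n<d$, with its sharpness in types I and III. This answers the slicing question completely in those two types. For example, in the Siegel domain $\mathrm{III}_m$ rigidity begins at $n=3$, however large $m$ is. For types II, V and VI we do not decide the dimensions between the last two columns.

The proof studies the Zariski closure $X$ of the image *outside* $\Omega$. A Levi form count shows that $X$ stays within bounded distance of the rank-one cone. Consequently no rank-two compression of $X$ is dominant, and we integrate this differential condition.

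The condition is analogous to the Schur systems studied in [B, RT]. A connection between Mok's problem and Schur rigidity was pointed out in [DY]. Bertini's theorem and an argument with units, which appear in §3 and §6, were used for a different isometry problem by Xiao [X].

## 2. Preliminaries

We use standard facts on Jordan triples [L, FK], with the conventions of [UWZ]. Write $L(x,y)z=\{x,y,z\}$ and $Q_xy=\frac12\{x,y,x\}$. Minimal tripotents have norm 1.

We have $L(x,y)^*=L(y,x)$ and $L(x,x)\ge0$. The expression $\langle\{x,y,z\},w\rangle$ is symmetric in $x,z$ and in $y,w$. The Peirce space $Z_j(c)$ of a tripotent $c$ is the $j$-eigenspace of $L(c,c)$, and $\{Z_i,Z_j,Z_k\}\subset Z_{i-j+k}$.

Each $x$ has a spectral decomposition $x=\sum\sigma_jc_j$ with $\sigma_1\ge\dots\ge\sigma_r\ge0$. The $\sigma_j$ are continuous in $x$, and $\Omega=\{\sigma_1<1\}$. Also $\sigma_1(x)=\max|\langle x,c\rangle|$, taken over minimal tripotents $c$. The generic norm satisfies
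$$h(x,x)=\prod(1-\sigma_j^2),\qquad h(x,y)=1-\langle x,y\rangle+h_2(x,y)-\cdots .$$
Here $h_j$ has bidegree $(j,j)$ and vanishes if one argument has rank less than $j$, and
$$h_2(x,y)=\tfrac12\big(\langle x,y\rangle^2-\langle Q_xy,y\rangle\big).$$
Moving $y$ to $0$ by an automorphism shows that
$$x,y\in\Omega,\quad |h(x,y)|^2=h(x,x)h(y,y)\quad\Longrightarrow\quad x=y.\tag{1}$$

Let $\mathcal C$ be the closed cone of elements of rank at most 1. A sum of two such elements has rank at most 2. The elements of $\mathcal C$ with $\langle x,c\rangle=\lambda\neq0$ are $\lambda c+v+\lambda^{-1}Q_vc$, with $v\in Z_1(c)$.

Let $K$ be the identity component of the linear automorphism group of $\Omega$, and let $G=K^{\mathbb C}$. The group $K$ is transitive on tripotents of a given rank. The group $G$ preserves rank, and its Lie algebra is spanned by the operators $L(x,y)$.

Let $F$ be an isometry, normalized by $F(0)=0$. Comparing potentials and polarizing gives
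$$h(F(z),F(w))=1-\langle z,w\rangle.$$
Identify $\mathbb C^n$ with $T=F'(0)\mathbb C^n$, and let $\pi:Z\to T$ be the orthogonal projection. The terms linear in $\bar w$ give $\pi F(z)=z$. Let $X\subset Z$ be the Zariski closure of $F(\mathbb B^n)$. It is irreducible, and
$$h(x,y)=1-\langle\pi x,\pi y\rangle\qquad(x,y\in X).\tag{2}$$

The next lemma collects known facts (compare [M1, CM, UWZ]).

**Lemma 1.**

1. $X\cap\Omega=F(\mathbb B^n)$. In particular $\dim X=n$.
2. $T\cap\mathcal C\subset X$.
3. The quadratic Taylor term $F_2$ of $F$ satisfies $|F_2(z)|^2=h_2(z,z)$.

*Proof.* If $x\in X\cap\Omega$, then $|\pi x|<1$ by (2), and $x=F(\pi x)$ by (1).

If $z\in\mathbb B^n\cap\mathcal C$, then $h(z,z)$, $h(F(z),z)$ and $h(F(z),F(z))$ all equal $1-|z|^2$. So $F(z)=z$ by (1), which gives part 2.

Part 3 is the fourth-order part of $h(F(z),F(z))=1-|z|^2$, since $F(z)-z\perp T$. ∎

**Lemma 2.** *If $X\subset x_0+\mathcal C$ with $x_0\in\overline\Omega$, then $F$ is a Mok slice.*

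*Proof.* Since $0\in X$, we have $x_0=-\tau c$, with $c$ a minimal tripotent and $0\le\tau\le1$. Let $P_0$ be the projection onto $Z_0(c)$. An element $x=v-\tau c$ with $v\in\mathcal C$ has rank at most 2. Since $h_2(v,\cdot)=h_2(c,\cdot)=0$, polarization gives
$$h_2(x,x)=\tau^2\big(|v|^2+|\langle v,c\rangle|^2-\langle\{c,c,v\},v\rangle\big)=\tau^2|P_0x|^2 .$$
Hence
$$|z|^2=|(1-P_0)F(z)|^2+(1-\tau^2)|P_0F(z)|^2 .$$
A holomorphic map whose norm is $|z|$ is linear.

If $\tau=1$, then $J=(1-P_0)F$ is a linear isometry. The description of $\mathcal C$ above gives $F=M_c\circ J$.

If $\tau<1$, then $F$ is linear and $X=T$. As $\mathcal C$ is a closed cone, $T-x_0\subset\mathcal C$ implies $T\subset\mathcal C$. We may then replace $x_0$ by a unit vector of $T$ and apply the first case. ∎

## 3. Rationality

**Proposition 3.** *If $n\ge a+2$, then $F$ is rational and $\sigma_2\le1$ on $X$. In particular*
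$$X\subset\mathcal C+\overline\Omega.\tag{3}$$

*Proof.* Choose a proper algebraic subset $\Delta\subset T$ such that $X^0=X\setminus\pi^{-1}\Delta$ is a finite unramified covering of $T\setminus\Delta$. Let $\nu(x)$ be the number of $\sigma_j(x)$ greater than 1. By (2), $\nu$ is locally constant on $X\cap\{|\pi x|\ne1\}$. It is even where $|\pi x|<1$ and odd where $|\pi x|>1$.

*Step 1: the set $X^+=X^0\cap\{|\pi x|>1\}$ is connected.* By Bertini's theorem [La, Theorem 3.3.1], the preimage of a general line under a dominant morphism from an irreducible variety to $\mathbb C^n$ is irreducible. Since $n\ge2$, we can choose such a line $\ell$ disjoint from $\overline{\mathbb B^n}$. Every component of $X^+$ surjects onto the connected set $\{|z|>1\}\setminus\Delta$. So every component meets the connected set $X^0\cap\pi^{-1}\ell$.

*Step 2: $\nu=1$ on $X^+$.* Let $x=\sum\sigma_jc_j$, and let $v_{ij}=v_{ji}$ be the components of $v\in Z$ in the joint Peirce spaces $Z_{ij}$ of the $c_j$. Here $0\le i\le j\le r$, $Z_{00}=0$ and $\dim Z_{12}=a$. Put $\sigma_0=0$. The standard formulas for the derivatives of $h(x,x)$ are
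$$\partial\log h\,(v)=-\sum_j\frac{\sigma_j\langle v,c_j\rangle}{1-\sigma_j^2},\qquad
\partial\bar\partial\log h\,(v,\bar v)=-\sum_{i\le j}\frac{|v_{ij}|^2}{(1-\sigma_i^2)(1-\sigma_j^2)}.\tag{4}$$
These are rational identities, so they hold whenever no $\sigma_j$ equals 1. The first shows, by continuity, that $dh=0$ wherever two of the $\sigma_j$ equal 1.

Fix $\zeta\in\partial\mathbb B^n\setminus\Delta$. By (2), $dh\neq0$ at each point of $X^0$ over $\zeta$. So exactly one $\sigma_j$ equals 1 at such a point. One local sheet over $\zeta$ extends $F$, and its point over $\zeta$ lies in $\overline\Omega$. Near that point $\nu\le1$. By Step 1, $\nu=1$ on $X^+$.

*Step 3: there is no other sheet.* Suppose there is one, and let $x$ be its point over $\zeta$. Over the ball this sheet avoids $\Omega$, by Lemma 1. So $\nu\ge2$ on its inner side, while $\nu=1$ on its outer side. Therefore, at $x$,
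$$\sigma_1>\sigma_2=1>\sigma_j\qquad(j\ge3).$$
Put $h'=\prod_{j\ne2}(1-\sigma_j^2)<0$. Use $\partial\bar\partial h=h\,(\partial\bar\partial\log h+|\partial\log h|^2)$ and let $\sigma_2\to1$ in (4). For $v$ with $v_{22}=0$ we obtain
$$\partial\bar\partial h\,(v,\bar v)=|h'|\sum_{j\ne2}\frac{|v_{2j}|^2}{1-\sigma_j^2}.$$
Thus $\partial\bar\partial h\ge0$ on the subspace $\{v_{22}=0,\ v_{12}=0\}$, which has codimension $a+1$.

On the $n$-dimensional space $T_xX$, equation (2) gives $\partial\bar\partial h(v,\bar v)=-|\pi v|^2$, which is negative definite. Hence $n\le a+1$, a contradiction.

So $\pi|_X$ is birational, and its inverse $F$ is rational. We have $\sigma_2\le1$ on $F(\mathbb B^n)\cup X^+$, which is dense in $X$. Splitting off the first term of the spectral decomposition gives (3). ∎

## 4. Rank-two compressions

In §§4–6 we assume $n\ge a+2$.

Fix a tripotent $e$ of rank 2. Let $E=Z_2(e)$, and let $P:Z\to E$ be the Peirce projection. Then $E$ is a spin factor of dimension $a+2$. The set $\mathcal N=\mathcal C\cap E$ is the null cone of a nondegenerate quadratic form $N$. Write $N(x,y)=N(x+y)-N(x)-N(y)$. The linear forms $N(\cdot,w)$ with $w\in\mathcal N$ are exactly the forms $\langle\cdot,\eta\rangle$ with $\eta\in\mathcal N$.

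A *frame* is a pair of orthogonal minimal tripotents $c_1,c_2\in E$. Any unit vector of $\mathcal N$ can serve as $c_1$, and $L(c_1,c_1)+L(c_2,c_2)=L(e,e)$. A frame gives a decomposition
$$Z=\mathbb Cc_1\oplus U\oplus\mathbb Cc_2\oplus Y_1\oplus Y_2\oplus Z_0(e),\qquad x=\alpha c_1+u+tc_2+\xi_1+\xi_2+\xi_0 .$$
The Peirce weights of the summands for $(c_1,c_2)$ are $(2,0),(1,1),(0,2),(1,0),(0,1),(0,0)$. Up to a constant factor, $N=\alpha t-\kappa(u)$, where $\kappa(u)=\sum_{j=1}^au_j^2$ in suitable coordinates on $U$.

The elements $Q_yc_1$ with $y\in Y_1$ span $Z_0(e)$. Indeed, any minimal tripotent $c_3\in Z_0(e)$ has this form, with $y$ in the spin factor $Z_2(c_1+c_3)$.

Since $P=\lim_{s\to\infty}\exp s(L(e,e)-2)$, we have $P\mathcal C\subset\mathcal N$. So (3) gives
$$\overline{PgX}\subset\mathcal N+Pg\overline\Omega\qquad(g\in G).\tag{5}$$
The Zariski and Euclidean closures agree here, because $PgX$ is constructible. In particular, *no map $Pg:X\to E$ is dominant.*

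**Lemma 4.** *Suppose $\overline{PgX}$ is a translate of $\mathcal N$ for all $g$ in a nonempty Zariski open subset of $G$. Then $F$ is a Mok slice.*

*Proof.* Write $\overline{PgX}=v(g)+\mathcal N$. Since $0\in X$, we have $N(v(g))=0$. So $v(g)$ is the unique solution of the linear equations $N(Pgx,v)=N(Pgx)$, $x\in X$. It is therefore holomorphic in $g$.

Let $w\in\mathcal N$ and $R>0$. By (5) there is $b_R\in Pg\overline\Omega$ with $N(v(g)+Rw-b_R)=0$. Dividing by $R$ and letting $R\to\infty$ gives $N(v(g)-b_R,w)\to0$. Hence
$$|\langle v(g),\eta\rangle|\le\max_{b\in\overline\Omega}|\langle gb,\eta\rangle|\qquad(\eta\in\mathcal N).\tag{6}$$
So $v$ is locally bounded on $G$, and it extends holomorphically to all of $G$.

The stabilizer $H\subset G$ of $\ker P$ is parabolic. It acts irreducibly on $E\cong Z/\ker P$, because its Lie algebra contains $L(E,E)$. It preserves $\mathcal N$, so $v(g'g)=g'\cdot v(g)$ for $g'\in H$.

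The Borel–Weil theorem says that the holomorphic $H$-equivariant maps from $G$ to an irreducible $H$-module form a $G$-module that is zero or irreducible. The maps $g\mapsto Pgx_0$, with $x_0\in Z$, form a nonzero submodule. Thus $v(g)=Pgx_0$ for some $x_0\in Z$.

Taking $g\in K$ in (6) gives $\sigma_1(x_0)\le1$. For $x\in X$, continuity gives $Pg(x-x_0)\in\mathcal N$ for all $g$. Choose $g\in K$ carrying the sum of the first two spectral tripotents of $x-x_0$ to $e$. This shows $\sigma_2(x-x_0)=0$, and Lemma 2 applies. ∎

### The local equations

Let $\rho\le a+1$ be the maximal rank of $Pg|_{T_xX}$ over $(g,x)\in G\times X_{\rm reg}$. Call a pair *regular* if it attains this rank. The regular pairs form a Zariski open, hence irreducible, set.

Fix a regular pair $(g_0,x^0)$, and put
$$X'=g_0X,\quad x'=g_0x^0,\quad T'=T_{x'}X',\quad W=T'\cap\ker P,\quad\mathcal A=E\cap T'^{\perp}.$$
Then $\dim W=n-\rho>0$ and $\dim\mathcal A=a+2-\rho>0$. Let $S$ be the germ at $x'$ of the fibre of $P|_{X'}$. It is smooth, with tangent space $W$.

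Choose a frame with $c_1\notin PT'$. This is possible because $\mathcal N$ spans $E$. The map $(g,x)\mapsto(g,Pgx)$ on $G\times X'$ has constant rank near $(1,x')$, and $(0,c_1)$ is not tangent to its image. By the implicit function theorem there is a holomorphic function $\psi$ with
$$\alpha(gx)=\psi\big(g,u(gx),t(gx)\big)\qquad\text{for }(g,x)\in G\times X'\text{ near }(1,x').\tag{7}$$

Take $g=g_y=\exp L(c_1,y)$, with $y\in Y_1$ small. This depends holomorphically on $\bar y$. The Peirce rules and the identity $g_y^*c_1=c_1+y+Q_yc_1$ give
$$\alpha(g_yx)=\alpha+\langle\xi_1,y\rangle+\langle\xi_0,Q_yc_1\rangle,\qquad u(g_yx)=u+\{c_1,y,\xi_2\},\qquad t(g_yx)=t.$$

Expand $\psi(g_y,u(x')+\delta,t(x'))=\sum\psi_{ij}(y;\delta)$, where $\psi_{ij}$ has degree $i$ in $\bar y$ and degree $j$ in $\delta$. Compare degrees in $\bar y$ in (7). For all $x\in S$ and $y\in Y_1$, with $\delta=\{c_1,y,\xi_2\}$, we get
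$$\langle\xi_1,y\rangle=\psi_{10}(y)+\psi_{01}(\delta),\tag{8}$$
$$\langle\xi_0,Q_yc_1\rangle=\psi_{20}(y)+\psi_{11}(y;\delta)+\psi_{02}(\delta),\tag{9}$$
$$0=\psi_{30}(y)+\psi_{21}(y;\delta)+\psi_{12}(y;\delta)+\psi_{03}(\delta).\tag{10}$$

By (8) and (9), $\xi_1$ and $\xi_0$ are polynomial functions of $\xi_2$ on $S$. Hence $\xi_2:S\to Y_2$ is an immersion. In particular $W\cap Z_0(e)=0$.

**Lemma 5.** *We have $\mathcal A\subset\mathcal N$. If $\rho\le a$, then for a suitable frame there is a minimal tripotent $w\in U$ with $W\subset Z_0(c_1)\cap Z_0(w)$.*

*Proof.* For $A\in\operatorname{Lie}G$, the rank of $P\exp(sA)|_{T'}$ is maximal at $s=0$. So its derivative at $s=0$ maps the kernel into the image: $PAW\subset PT'$.

Take $\eta\in\mathcal A$, $k\in W$ and $A=L(\eta,k)$. Then
$$0=\langle\{\eta,k,k\},\eta\rangle=\langle L(\eta,\eta)k,k\rangle,$$
so $L(\eta,\eta)W=0$. If $\eta$ had rank 2, then $\ker L(\eta,\eta)=Z_0(e)$. This is impossible, since $W\ne0$ and $W\cap Z_0(e)=0$.

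If $\rho\le a$, choose orthonormal vectors $c_1,w\in\mathcal A$ and complete $c_1$ to a frame. Since $\langle w,c_1\rangle=N(w,c_1)=0$, we have $w\in U$. ∎

If $\rho=a+1$, then $P$ maps a neighbourhood of $x'$ in $X'$ onto the graph of $\alpha=\varphi(u,t):=\psi(1,u,t)$. Equations (8)–(10) are then available at every nearby point, with the same frame and the same $\psi$. The terms $\psi_{0j}$ are the Taylor terms of $\varphi$ in $u$ at that point.

**Lemma 6.** *Let $\rho=a+1$. Suppose that at all points near $x'$ one of the following holds:*

* *$a\ge2$, and $\psi_{02}$ vanishes on $\mathcal N\cap U$;*
* *$a=1$, and $\psi_{03}=0$.*

*Then $\overline{PX'}$ is a translate of $\mathcal N$.*

*Proof.* In the first case $\varphi_{u_iu_j}=2\lambda\delta_{ij}$ for some function $\lambda$. Symmetry of third derivatives shows that $\lambda$ is independent of $u$. In the second case $\varphi_{uuu}=0$. So in both cases
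$$\varphi=\lambda(t)\kappa(u)+\sum b_j(t)u_j+\gamma(t).$$

By Lemma 5, the conormal $d\alpha-d\varphi$ is null for the form dual to $N$. This means $4\varphi_t+\sum\varphi_{u_j}^2=0$, that is,
$$\lambda'=-\lambda^2,\qquad b_j'=-\lambda b_j,\qquad4\gamma'=-\sum b_j^2 .$$

If $\lambda\equiv0$, the irreducible hypersurface $\overline{PX'}$ is an affine hyperplane. By (5) its direction space would lie in $\mathcal N$, which is impossible because $\dim E\ge3$.

Otherwise, integration gives $\varphi=\alpha_0+\kappa(u-u_0)/(t-t_0)$ for constants $\alpha_0,u_0,t_0$. This is the equation of a translate of $\mathcal N$. ∎

## 5. A uniform rigidity theorem

Put $\beta=0$ if $a=1$. If $a\geq 2$, put
$$\beta=\max\{\dim(Y_2\cap Z_0(w)):\ w\in U\text{ a minimal tripotent}\}.$$
This does not depend on the frame, since frames are conjugate under $K$.

**Proposition 7.** *If $n\ge a+2+\beta$, then $F$ is a Mok slice.*

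*Proof.* We verify the hypotheses of Lemma 6 at every regular pair. Lemma 4 then finishes the proof.

Suppose $\rho\le a$. In the frame of Lemma 5, $W$ lies in $Y_2\oplus Z_0(e)$ and projects injectively into $Y_2\cap Z_0(w)$. This gives $n-a\le\beta$, which is false. So $\rho=a+1$.

Return to the frame used in (7). Let $\Xi\subset Y_2$ be the cone at infinity of the Zariski closure of $\xi_2(S)$. Then
$$\dim\Xi\ge\dim S=n-a-1>\beta.$$
If a polynomial of degree at most $j$ vanishes on $\xi_2(S)$, its part of degree $j$ vanishes on $\Xi$. So for $\xi\in\Xi$ and $y\in Y_1$, equations (9) and (10) give
$$\psi_{02}(\{c_1,y,\xi\})=0\ \text{ if }Q_yc_1=0,\qquad\qquad\psi_{03}(\{c_1,y,\xi\})=0.\tag{11}$$

*Case $a=1$.* Here $Z$ consists of symmetric matrices. With matrix units $e_{ij}$ and $c_i=e_{ii}$,
$$\{c_1,y,\xi\}=\Big(\sum_{j\ge3}\bar y_{1j}\xi_{2j}\Big)(e_{12}+e_{21}).$$
Since $\Xi\neq0$, (11) gives $\psi_{03}=0$.

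*Case $a\ge2$.* Let $w\in U$ be a minimal tripotent. The operator $L(w,w)$ preserves each summand of the frame decomposition. We have $c_1\in Z_1(w)$, because
$$\langle\{w,w,c_1\},c_1\rangle=\langle\{c_1,c_1,w\},w\rangle=1.$$
On $Y_2$ the only possible eigenvalues of $L(w,w)$ are 0 and 1. So $Y_2\cap Z_1(w)$ has codimension at most $\beta$ in $Y_2$. It therefore contains a nonzero $\xi\in\Xi$.

Put $A=L(c_1,w)$ and $y=A\xi$. The Jordan identity gives $[A,A^*]=L(c_1,c_1)-L(w,w)$. Hence $|A^*\xi|^2-|y|^2=-|\xi|^2$, and so $y\ne0$.

By the Peirce rules $y\in Y_1\cap Z_0(w)$. It follows that $Q_yc_1\in Z_{-1}(w)=0$ and $\{c_1,y,\xi\}\in Z_2(w)=\mathbb Cw$. Moreover,
$$\langle\{c_1,y,\xi\},w\rangle=\langle\{c_1,w,\xi\},y\rangle=|y|^2\ne0.$$
Now (11) gives $\psi_{02}(w)=0$, as required. ∎

**The value of $\beta$.** For $\mathrm I_{p,q}$ with $p\le q$, take $c_i=e_{ii}$. Then $w$ is a multiple of $e_{12}$ or $e_{21}$, and $\beta=q-2$.

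For $a\ge3$, the minimal tripotents of $U$ form a connected set, so $\dim(Y_2\cap Z_0(w))$ is constant. Complete $w$ to a frame $w,w'$. Then $w'\in U$, and $L(w,w)+L(w',w')$ is the identity on $Y_2$. Thus $2\beta=\dim Y_2=d-1-a$.

The threshold $a+2+\beta$ is therefore $3$ for $\mathrm{III}_m$, $m+2$ for $\mathrm{II}_m$, $10$ for V, $14$ for VI, and $q+2$ for $\mathrm I_{p,q}$. This proves the rigidity part of Theorem B, apart from two cases in type I.

## 6. The remaining cases in type I

Let $\Omega=\mathrm I_{p,q}$, with $2\le p\le q$ and $n\ge4$. Assume that $p=2$ or $n=q+1$. Take $E$ to be the upper left $2\times2$ block. The group $G$ acts by $x\mapsto g_1xg_2$.

### 6.1. Reduction to a scroll

Consider two Zariski closed conditions on a regular pair:

* (Col) every element of $W$ has its first two columns zero;
* (Row) every element of $W$ has its first two rows zero.

Both are invariant under $U(2)\times U(2)$, so we may take any given frame to be $e_{11},e_{22}$.

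If $\rho\le2$, Lemma 5 gives (Col) or (Row).

Suppose $\rho=3$ and $\psi_{02}(e_{12})\ne0$. For $y=e_{i1}$ with $i\ge3$, we have $Q_yc_1=0$ and $\delta=x_{i2}e_{12}$. So (9) is a nontrivial quadratic equation for $x_{i2}$ with constant coefficients. Hence $x_{i2}$ is constant on $S$, and by (8) so is $x_{i1}$. This gives (Col). In the same way, $\psi_{02}(e_{21})\neq0$ gives (Row).

If neither condition holds identically, then both fail on a nonempty Zariski open set of regular pairs. Lemmas 6 and 4 then show that $F$ is a Mok slice.

So we may assume, after transposing if necessary, that (Col) holds identically.

**Claim.** *For general $x\in X$, some $(n-1)$-dimensional subspace of $T_xX$ consists of matrices with image in one fixed line.*

Let $\rho_j$ be the codimension in $T_xX$ of the subspace killing $j$ general column vectors. By (Col), $\rho_2\le3$. If $\rho_1=\rho_2$, then elements killing one general vector kill all vectors, which gives $n\le3$. So $\rho_1<\rho_2\le2\rho_1$, and $(\rho_1,\rho_2)$ is $(1,2)$ or $(2,3)$.

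For general $w$, the space $T_w=\{k\in T_xX:kw=0\}$ has dimension at least 2. The evaluation maps $k\mapsto kw'$ on $T_w$ form a linear space of maps of rank at most 1, with zero common kernel. A linear space of maps of rank at most 1 has either a common kernel hyperplane or a common image line. So these maps have a common image line.

For general $w,w'$ we have $T_w\cap T_{w'}\neq0$, so the two lines agree. Finally, $T_w+T_{w'}$ has codimension $2\rho_1-\rho_2\le1$. This proves the claim.

The claim shows that the number of columns is at least $n-1$. Under our assumptions, transposition can therefore have been needed only if $p=q$. So we may keep the notation $p\le q$.

Give the space $V=\mathbb C^{p+q}$ of row vectors the standard Hermitian form $[\cdot,\cdot]$ of signature $(p,q)$. Identify $x\in Z$ with the row space $R(x)$ of $(I_p\ \,x)$. Then $\Omega$ consists of the positive $p$-planes, and $\overline\Omega$ of the semipositive ones. Let $\overline X$ be the closure of $X$ in the Grassmannian. For subspaces $A\subset B$ of dimensions $p-1$ and $p+n-1$, put
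$$\Lambda(A,B)=\{R:A\subset R\subset B\}\cong\mathbb P^{n-1}.$$

Move a general point of $F(\mathbb B^n)$ to $0$ by $U(p,q)$, and apply the claim and Lemma 1(2). This shows that the point lies on some $\Lambda(A,B)\subset\overline X$.

The flags $(A,B)$ with $\Lambda(A,B)\subset\overline X$ thus form an infinite projective variety. Let $\Gamma$ be the normalization of an irreducible curve in it. By dimension,
$$\overline X=\bigcup_{\gamma\in\Gamma}\Lambda_\gamma,\qquad\Lambda_\gamma=\Lambda(A_\gamma,B_\gamma).$$

It now suffices to find a semipositive $p$-plane $R(x_0)$ containing every $A_\gamma$. Then $\operatorname{rank}(x-x_0)\le1$ on $X$, and Lemma 2 applies.

### 6.2. The case $p=2$

For $\gamma$ outside a finite set $\Gamma_0$, the space $\Lambda_\gamma$ meets $X^0$. Then $\pi$ maps the affine space $\Lambda_\gamma\cap Z$ isomorphically onto an affine hyperplane of $T$.

Let $\gamma,\gamma'\notin\Gamma_0$, and consider the kernel $h(x,x')$ on $(\Lambda_\gamma\cap Z)\times(\Lambda_{\gamma'}\cap Z)$. By (2) it is the restriction of a nondegenerate form on $\mathbb C^{n+1}$ to a pair of hyperplanes. So its rank is at least $n-1\ge3$.

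On the other hand, $h(x,x')=\det(I-xx'^*)$ is a Gram determinant. Let $f,f'$ span the lines $A_\gamma,A_{\gamma'}$. In suitable bases $(f,v(x))$ of $R(x)$ and $(f',v'(x'))$ of $R(x')$,
$$h(x,x')=[f,f']\,[v(x),v'(x')]-[v(x),f']\,[f,v'(x')].$$
If $[f,f']=0$, this kernel has rank at most 1. Hence $[f,f']\ne0$.

So for each $\gamma'\notin\Gamma_0$, the form $[\cdot,f']$ defines a section of the line bundle $A^*$ on $\Gamma$ whose divisor is supported in $\Gamma_0$. There are only finitely many such divisors, as the degree is fixed. Therefore infinitely many $\gamma'$ give proportional linear forms on $V_0=\sum_\gamma A_\gamma$.

The lines $A_{\gamma'}$ for any infinite set of $\gamma'$ span $V_0$. So $[\cdot,\cdot]$ has rank one on $V_0$. Some $A_\gamma$ lies in $R(0)$ and is positive, so $V_0$ is semipositive. It is therefore contained in a semipositive 2-plane, as required.

### 6.3. The case $n=q+1$

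Now $B_\gamma=V$. By generic smoothness, the map from the total space of the family to $\overline X$ is a local biholomorphism at some point lying over $F(\mathbb B^n)$. Move the image of this point to $0$.

After a unitary change of rows, and with a local parameter $s$ on $\Gamma$, the space $A_s$ is the row space of $(-\mu(s)\ \ I_{p-1}\ \ \theta(s))$. Here $\mu(s)$ is a column, $\theta(s)$ is a $(p-1)\times q$ matrix, and both vanish at $s=0$. Near $0$, $X$ is parametrized by
$$x(s,v)=\begin{pmatrix}v\\ \theta(s)+\mu(s)v\end{pmatrix},\qquad v\in\mathbb C^{1\times q}.$$

Put $\dot\mu=\mu'(0)$ and $\dot\theta=\theta'(0)\neq0$, and scale $s$ so that $|\dot\theta|=1$. At the tangent vector $z=\binom{v}{s\dot\theta}$, the term $F_2(z)$ is the projection to $T^\perp$ of the quadratic part of $x(s,v)$. Also, $h_2(z,z)$ is the sum of the squared moduli of the $2\times2$ minors of $z$. Comparing coefficients of $|s|^2$ in Lemma 1(3) gives
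$$|\dot\mu|^2|v|^2-|\dot\mu^*\dot\theta v^*|^2=|v|^2-|\dot\theta v^*|^2 .$$

Since $p-1<q$, the matrix $\dot\theta$ has a nonzero kernel, and so $|\dot\mu|=1$. The equation is now the equality case of the Cauchy–Schwarz inequality. It gives $\dot\theta=\dot\mu\,y$ for a unit row vector $y$.

Let $R_s$ be the span of $A_s$ and the first derivatives of its local sections. We have shown that
$$R_0=A_0\oplus\mathbb Cf,\qquad f=(1,0,-y),$$
which is a semipositive $p$-plane. The same argument applies at nearby points, and its conclusion is invariant under $U(p,q)$. So for small $s$ we have $R_s=R(x_0(s))$, with $x_0(s)\in\overline\Omega$ holomorphic in $s$.

The first row of $x_0(s)$ has norm at most 1, and at $s=0$ it is the unit vector $-y$. By the maximum principle this row is constant. Thus $R_s=A_s\oplus\mathbb Cf$ for small $s$.

The bundle $R_s$ is then stable under differentiation, so it is constant. It contains $A_s$ for small $s$, and hence contains every $A_\gamma$. This completes the proof of rigidity in Theorem B. ∎

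## 7. Sharpness

**Irrational isometries.** In suitable orthonormal coordinates on $E\cong\mathbb C^{a+2}$,
$$h(x,x)=1-\sum|x_j|^2+\tfrac14\Big|\sum x_j^2\Big|^2.$$
For $n\le a+1$, take the Lie ball isometry of [UWZ, XY]:
$$F(z)=\Big(z_1,\dots,z_n,0,\dots,0,\ 1-\sqrt{1-\textstyle\sum z_j^2}\Big).$$
It satisfies $h(F,F)=1-|z|^2$ and $F(0)=0$, so it is an isometry into $\Omega$. It is irrational, whereas Mok slices are rational. Together with Proposition 3, this proves Theorem A.

**Polynomial isometries.** Let $3\le k\le p$ and $3\le n\le q$. For $(s,v)\in\mathbb B^n$, with $v$ a row of length $n-1$, define
$$F(s,v)=\begin{pmatrix}0&v\\0&sv\\ \vdots&\vdots\\0&s^{k-2}v\\ s&s^{k-1}v\end{pmatrix},$$
padded with zeros to size $p\times q$. The determinant formula for a rank-one perturbation gives
$$\det(I-FF^*)=(1-|s|^2)\left(1-|v|^2\Big(\sum_{j=0}^{k-2}|s|^{2j}+\frac{|s|^{2k-2}}{1-|s|^2}\Big)\right)=1-|s|^2-|v|^2 .$$
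So $F$ is an isometry $\mathbb B^n\to\mathrm I_{p,q}$.

Its derivative at $(0,v)$ in the direction $(1,v')$ has the nonzero rows $(0,v')$, $(0,v)$ and $(1,0)$. This matrix has rank 3 when $v$ and $v'$ are independent. Tangent vectors of a Mok slice have rank at most 2, since those of $\mathcal C$ do and derivatives of automorphisms preserve rank. Hence $F$ is not a Mok slice.

Finally, the embedding $x\mapsto\begin{pmatrix}0&x\\-x^t&0\end{pmatrix}$ of $\mathrm I_{3,m-3}$ into $\mathrm{II}_m$ preserves $h$ and the Jordan rank. It gives isometries that are not Mok slices for $3\le n\le m-3$. These examples establish the last column of Theorem B. ∎
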